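# TOPOLOGY OF MINIMAL SURFACES WITH TOTAL BOUNDARY CURVATURE LESS THAN 4π

Claude

*Autonomous unpublished manuscript*

We disprove the conjecture of Ekholm, White and Wienholtz on curves of total curvature less than $4\pi$. Such a curve in $\mathbb R^3$ can bound any number of stable embedded minimal surfaces of any prescribed nonorientable type. In the opposite direction, we use the projective volume identity to bound the Euler characteristic of every spanning minimal surface in $\mathbb R^n$ in terms of $n$ and the deficit of the total curvature from $4\pi$.

&nbsp;

Let $\Gamma$ be a smooth Jordan curve in $\mathbb R^n$, $n\ge3$, and let $K(\Gamma)$ be its total curvature. By a *minimal surface spanning* $\Gamma$ we mean a compact connected minimal surface $M$ with boundary $\Gamma$, possibly branched and not necessarily orientable. For nonorientable $M$ we call $1-\chi(M)$ its *nonorientable genus*. Thus the Möbius strip has nonorientable genus one.

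Nitsche [N] proved that an analytic curve in $\mathbb R^3$ with $K(\Gamma)\le4\pi$ spans exactly one minimal disk. Ekholm, White and Wienholtz [EWW] proved that if $K(\Gamma)<4\pi$, then every minimal surface spanning $\Gamma$ is smoothly embedded up to the boundary. They found such curves spanning a Möbius strip, and proposed the following (see also the problem list in [MP]).

**Conjecture.** *If $K(\Gamma)<4\pi$, then besides one minimal disk, $\Gamma$ spans either no minimal surface, or exactly one or two Möbius strips and nothing else.*

White [W] showed that in $\mathbb R^3$ only disks occur when $K(\Gamma)\le3\pi$. Tinaglia [Ti] bounded the genus for $K(\Gamma)<4\pi$ by a constant depending on the geometry of $\Gamma$. As far as we know, neither an example more complicated than the Möbius strip nor a bound in terms of $K(\Gamma)$ alone was known.

To bound the Euler characteristic, we use the method by which Tkachev [Tk] estimated the number of ends of a minimal submanifold. It rests on an identity relating the projective volume to
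$$Q(M,a)=\int_M\frac{|(x-a)^\perp|^2}{|x-a|^4},$$
and on integral-geometric averages that bound these quantities. We use $Q$ to count handles instead of ends.

Part 1 contains the identity and its local consequences. In part 2 we prove that $|\chi(M)|\le C(n,\varepsilon)$ whenever $K(\Gamma)\le4\pi-\varepsilon$. In part 3 we show that the Conjecture is false, both in the topological types and in the number of surfaces. Every nonorientable type occurs, even for area minimizers mod 2.

Our curves are long and thin. Curves of total curvature slightly *above* $4\pi$ are known to force complicated topology [AT], [H]. Our examples are nonorientable, and we do not decide the older question whether an orientable $M$ with $K(\Gamma)<4\pi$ must be a disk.

## 1. The projective volume identity for surfaces with boundary

In parts 1 and 2 we assume that $K(\Gamma)\le4\pi-\varepsilon$ and that $M$ spans $\Gamma$. So $M$ is smoothly embedded by [EWW]. Constants depend only on $n$ and $\varepsilon$ unless stated otherwise.

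Put $x_a=x-a$ and $\rho(x)=\operatorname{dist}(x,\Gamma)$. Let $y^\perp$ be the component of a vector $y$ normal to $M$, and $y^N$ its component normal to $\Gamma$. Then
$$d\sigma_a=|x_a^N|\,|x_a|^{-2}\,ds$$
is the length element of the radial projection of $\Gamma$ from $a$.

The next lemma is a form of the identity of [Tk, Theorem 1]. The comparison with $K(\Gamma)$ is due to [EWW].

**Lemma 1.** *For $a\notin\Gamma$ and $R>0$,*
$$\frac{2|M\cap B_R(a)|}{R^2}+2\int_{M\setminus B_R(a)}\frac{|x_a^\perp|^2}{|x_a|^4}+\int_{\Gamma\cap B_R(a)}\Big(1-\frac{|x_a|^2}{R^2}\Big)d\sigma_a\le\sigma_a(\Gamma)\le K(\Gamma).\tag{1}$$
*Consequently, for every $a\in\mathbb R^n$,*
$$|M\cap B_R(a)|\le\Big(2\pi-\frac\varepsilon2\Big)R^2,\qquad Q(M,a)\le2\pi,\qquad\sigma_a(\Gamma)\le4\pi.\tag{2}$$

*Proof.* The field $x_a/\max(|x_a|,R)^2$ has tangential divergence $2/R^2$ inside $B_R(a)$ and $2|x_a^\perp|^2/|x_a|^4$ outside. Its flux through $\Gamma$ is at most $\int\min(1,|x_a|^2/R^2)\,d\sigma_a$. This gives the first inequality.

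By Crofton's formula, $\sigma_a(\Gamma)/\pi$ is the mean number of points in which a hyperplane through $a$ meets $\Gamma$. Likewise $K(\Gamma)/\pi$ is the mean number of critical points of a linear function on $\Gamma$ [Mi]. Rolle's theorem gives the second inequality. For $a\in\Gamma$, (2) follows by Fatou's lemma. ∎

**Corollary 1.** *The second fundamental form of $M$ satisfies $|A|\le C/\rho$.*

*Proof.* Otherwise the usual point selection and rescaling give a nonflat properly embedded minimal surface without boundary, whose area ratios are bounded by a number less than $2$.

The link of a tangent cone at infinity is a geodesic net [AA]. By the density bound its edges have multiplicity one and its vertices have valence at most three. Valence three is impossible. Indeed, the convergence is smooth along the edges [A1], so a small cross-section of the surface would be a compact curve with three endpoints. Hence the cone is a single plane, and by monotonicity so is the surface. ∎

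Thus any sequence of such surfaces has a subsequence converging smoothly away from the limit of the boundaries. By (2) the multiplicity is one.

**Lemma 2.** *For every $\delta>0$ there is $\eta=\eta(n,\varepsilon,\delta)>0$ with the following property. Let $x\in M\setminus\Gamma$ and let $e$ be a unit vector. If all tangent lines of $\Gamma$ in $B_{\rho(x)/\eta}(x)$ make an angle at most $\eta$ with $e$, then $|e^\perp(x)|\le\delta$.*

*Proof.* Take counterexamples $M_j$ with $\eta_j\to0$, normalized so that $x=0$, $\rho(0)=1$ and $e$ is fixed. Write points as $(y,z)$, with $z$ the coordinate along $e$.

The arcs of $\Gamma_j$ that stay at bounded distance converge in $C^1$ to lines parallel to $e$. As $R\to\infty$, each line contributes $\pi$ to the third term of (1) with $a=0$. So, along a subsequence, there are $m$ such lines, counted with multiplicity, and $1\le m\le3$. Off these lines $M_j$ converges smoothly to a minimal surface $V\ni0$. It suffices to show that $e$ is tangent to $V$.

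By (2), $Q(V,0)<\infty$, so a blow-down of $V$ is a cone. By Corollary 1 this cone is smooth and of multiplicity one off the $z$-axis. Its link therefore consists of half great circles joining $\pm e$ and of great circles missing $\pm e$. Let $\pi k$ be the length of the link. Then (1) gives $k+m\le3$.

A generic cross-section of $M_j$ by a disk $\{|y|\le t,\ z=z_0\}$ meeting the $m$ arcs is a compact curve with $m$ endpoints on $\Gamma_j$. So the number of its remaining endpoints has the parity of $m$. Applying this near the axis of the cone gives $k\equiv m\pmod 2$. Two cases remain.

Suppose $(k,m)=(1,1)$, and let $a$ be a point of the line. The boundary term in the monotonicity formula at $a$ vanishes in the limit. So $R^{-2}|V\cap B_R(a)|$ is nondecreasing, with limit $\pi/2$. Take the line as the $z$-axis. By the parity argument, the $1$-Lipschitz map $(y,z)\mapsto(|y|,z)$ takes $V$ onto the half-plane, so the ratio is at least $\pi/2$. Hence $x_a^\perp=0$ on $V$ for every $a$ on the line, and $e$ is tangent to $V$.

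Suppose $(k,m)=(0,2)$. The blow-downs vanish, so interior monotonicity gives $|y|=o(|z|)$ on $V$ at infinity. For $0<\lambda\le1$ the function $|y|^2-\lambda z^2$ is subharmonic on $V$, because $|\nabla y|^2\ge1\ge|\nabla z|^2$. It tends to $-\infty$ at infinity. The maximum principle and $\lambda\to0$ show that $y$ is bounded on $V$.

Now let $h$ be an affine function vanishing on a plane that contains both lines. The same argument applied to $\pm h+\lambda(|y|^2-z^2)$ gives $h=0$ on $V$. So $V$ lies in that plane, and again $e$ is tangent. ∎

## 2. The estimate for the Euler characteristic

**Theorem 1.** *For $n\ge3$ and $\varepsilon>0$ there is $C(n,\varepsilon)$ with the following property. If $\Gamma\subset\mathbb R^n$ is a smooth Jordan curve with $K(\Gamma)\le4\pi-\varepsilon$, then every minimal surface $M$ spanning $\Gamma$ satisfies*
$$|\chi(M)|\le C(n,\varepsilon).$$

*Proof.* We construct a line field on $M$ that is tangent to $\Gamma$ and is defined outside a set of bounded scale-invariant area. Put $\delta=1/100$ and take $\eta\le\delta$ from Lemma 2.

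*Step 1. A finite set of centers.* Divide $\Gamma$ into at most $C$ closed arcs of total curvature at most $\eta/8$. The tangents and chords of the $i$-th arc are within angle $\eta/8$ of a line $l_i$. Whenever $\angle(l_i,l_j)>\eta/2$, choose a pair of nearest points $p,p'$ of the two arcs. Let $P\subset\Gamma$ consist of all these points and the endpoints of the arcs. Then $\#P\le C$. Put $d(x)=\operatorname{dist}(x,P)$.

Suppose two such arcs have points $q,q'$ in $B_r(x)$. Then $|p-p'|\le2r$, so the chords $q-p$ and $q'-p'$ differ by at most $4r$. Their lines make an angle at least $\eta/4$. Hence $|q-p|\le Cr/\eta$, and $d(x)\le Cr/\eta$.

It follows that there is $c\in(0,\delta)$ such that $\rho(x)\le c\,d(x)$ implies
$$\text{any two tangent lines of }\Gamma\text{ in }B_{\rho(x)/\eta}(x)\text{ make an angle at most }\eta.\tag{3}$$
Since $\Gamma$ is smooth and embedded, (3) also holds when $\rho(x)\le\rho_0$, for some $\rho_0>0$ depending on $\Gamma$. No constant below depends on $\rho_0$.

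*Step 2. Almost tangent directions.* Call $x\in M\setminus\Gamma$ *near* if $\rho(x)\le\max(c\,d(x),\rho_0)$. For such $x$ let $e(x)$ be a unit tangent of $\Gamma$ at a nearest point. By (3) and Lemma 2,
$$|e(x)^\perp|\le\delta.\tag{4}$$

For $p\in P$ and $j\in\mathbb Z$ put $U=\{\delta2^j\le|x-p|\le2^j/\delta\}$. Let $\eta_1>0$ be a small constant. Call $(p,j)$ *exceptional* if $U$ meets $P$, or if $\delta\rho_0\le2^j\le\rho_0/(c\delta)$, or if
$$\int_{M\cap U}\frac{|x_p^\perp|^2}{|x_p|^4}+\sigma_p(\Gamma\cap U)+K(\Gamma\cap U)>\eta_1.$$
By (2) there are at most $C$ exceptional pairs.

Let $x\in M\setminus\Gamma$ be a point that is not near. Choose $p\in P$ and $j$ with $|x-p|=d(x)\in[2^j,2^{j+1})$. If $(p,j)$ is not exceptional, call $x$ *radial* and put $e(x)=x_p/|x_p|$. For small $\eta_1$ the following two facts hold at radial points.

- Inequality (4) holds. Indeed, $\rho(x)>c\,d(x)$, so Corollary 1 gives a graphical disk of radius comparable to $2^j$ around $x$. On it $|x_p^\perp|/|x_p|$ has Lipschitz constant $C2^{-j}$. A failure of (4) would therefore contribute a definite amount to $Q(M,p)$ in $U$.
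- At each $q\in\Gamma$ with $2^{j-1}\le|q-p|\le2^{j+2}$, the tangent line is within angle $\delta$ of the line through $p$ and $q$. Indeed, $\Gamma$ continues from $q$ inside $U$ as an almost straight arc of length $2^{j-2}$, whose radial projection has length at most $\eta_1$.

We claim that if $e$ is defined at $x$ and $x'$, and $|x-x'|\le\delta\rho(x)$, then the lines of $e(x)$ and $e(x')$ make an angle at most $10\delta$.

For two near points this is (3). For two radial points the centers satisfy $|p-p'|<\delta2^j$, because $U$ contains no point of $P$. Finally, let one point, say $x$, be radial and the other near. Then $\rho(x')\le c\,d(x')$, since otherwise $\rho_0<d(x)<2\rho_0/c$ and $(p,j)$ would be exceptional. The point of $\Gamma$ nearest to $x'$ is thus within $3\delta\,d(x)$ of $x$, and the second fact applies.

Let $F$ be the set of points of $M\setminus\Gamma$ that are neither near nor radial. It lies in at most $C$ sets of the form $\{|x-p|<2^{j+1},\ \rho>c2^j\}$. Put $F^*=M\cap\bigcup_{x\in F}B_{\rho(x)/2}(x)$. By (2),
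$$\int_{F^*}\rho^{-2}\le C.\tag{5}$$

*Step 3. The line field.* Take a Whitney cover of $M\setminus\Gamma$ by balls of radius $\delta\rho(x_i)/10$ centered at points $x_i\in M$. Let $\varphi_i$ be a subordinate partition of unity with $|\nabla\varphi_i|\le C/\rho$. Outside $F$ and the balls centered in $F$, consider
$$\Xi=\sum_i\varphi_i\,e(x_i)\otimes e(x_i).$$

By Step 2, the restriction of $\Xi$ to the tangent plane has a simple largest eigenvalue, with gap at least $1/2$. Let $\xi$ be its eigenline. Corollary 1 gives $|\nabla\xi|\le C/\rho$. Moreover, $\xi$ extends continuously to $\Gamma$ as the tangent line.

Choose a cutoff $0\le\zeta\le1$ supported in $F^*$, with $|\nabla\zeta|\le C/\rho$, which equals $1$ near the set where $\xi$ is undefined. Extend $\xi$ over that set with isolated singularities. By the Poincaré–Hopf theorem for line fields, their indices add up to $\chi(M)$.

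Let $\omega$ be the connection form of $\xi$, twisted by the orientation bundle if necessary. Away from the singularities $d\omega=-K_M\,dA$, where $K_M$ is the Gauss curvature. Stokes' formula for $\zeta\omega$, Corollary 1 and (5) give
$$2\pi|\chi(M)|\le\int_M\big(\zeta|K_M|+|\nabla\zeta|\,|\omega|\big)\le C\int_{F^*}\rho^{-2}\le C.\qquad∎$$

*Remark* 1. The count of exceptional pairs is where the finiteness of $Q$ enters. The constant $C(n,\varepsilon)$ is not explicit, because Corollary 1 and Lemma 2 rely on compactness.

## 3. Surfaces of arbitrary nonorientable genus

**Theorem 2.** *Let $g\ge1$ and $N\ge1$ be integers.*

(a) *There is a real-analytic Jordan curve $\Gamma\subset\mathbb R^3$ with $K(\Gamma)<4\pi$ that spans at least $N$ distinct stable embedded minimal surfaces of nonorientable genus $g$.*

(b) *There is a real-analytic Jordan curve $\Gamma\subset\mathbb R^3$ with $K(\Gamma)<4\pi$ for which every area-minimizing chain mod 2 is an embedded surface of nonorientable genus $g$.*

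The curve will consist of four almost vertical strands joined by four caps. We first describe the surfaces bounded by four vertical lines.

Write points as $(y,z)\in\mathbb R^2\times\mathbb R$. We use the existence and compactness theorems for minimizing flat chains mod 2 (see [F, 4.2.26, 5.4]). We also use Allard's interior and boundary regularity theorems [A1], [A2] in the following form. Suppose minimizers converge, with multiplicity one, to a smooth embedded surface with boundary, and their boundaries converge smoothly. Then they are eventually smooth and converge smoothly.

Let $q_1,\dots,q_4$ be distinct points of the plane. A *matching* is a pair of segments joining them in pairs. Its *walls* are the two vertical strips over these segments.

Let $w(y)\ge1$ be a smooth bounded weight. Let $\ell$ be the least $w$-length of a $1$-chain mod 2 with boundary $\sum q_i$. For a $2$-chain $S$ bounded by the four vertical lines over the $q_i$, define its *excess* over an interval $I$ by
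$$\mathcal E(S,I)=\int_{S\cap\{z\in I\}}w\;-\;\ell\,|I|,\qquad\mathcal E(S)=\mathcal E(S,\mathbb R).$$
By the coarea formula, $\mathcal E(S,\cdot)$ is a nonnegative measure.

Call the four points a *tie* if they are the vertices of a convex quadrilateral $\Pi$ whose two pairs of opposite sides have the same total length. Denote the walls of these two matchings by $W_+$ and $W_-$.

By Jenkins and Serrin [JS], there is then a minimal graph $G=\{z=u(y)\}$ over $\Pi$, with $u=\pm\infty$ on the sides under $W_\pm$. Its closure is a smooth embedded surface bounded by the four lines, and it is asymptotic to $W_\pm$ as $z\to\pm\infty$. Its upward unit normal $\nu$ extends continuously to the open sides. There it is the inner normal of $\Pi$ on $W_+$ and the outer normal on $W_-$. Put
$$e_\Pi=\int_\Pi\nu_3\,dy=\int_G|e_3^\perp|^2>0.$$
The last integrand is the limit of $|a|^2|x_a^\perp|^2/|x_a|^4$ as $a\to\infty$ along the vertical axis. So $e_\Pi$ plays the role of $Q$ with center at infinity.

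**Lemma 3.** *Let $S$ be a chain mod 2 bounded by the four lines and contained in a vertical cylinder of finite radius. Suppose that $S$ locally minimizes $w$-area and that $\mathcal E(S)<\infty$.*

(i) *If $\ell$ is attained only by one matching, with disjoint segments, then $S$ is the pair of walls of this matching.*

(ii) *If $w\equiv1$ and the points form a tie, then either $S=W_\pm$, or $S$ is a vertical translate of $G$ or of its reflection in a horizontal plane. In the latter case $\mathcal E(S)=e_\Pi$.*

*Proof.* A chain of zero excess is vertical almost everywhere, and almost all its horizontal slices are shortest. Any two slices are equal, since their difference bounds the projection of the part between them, which has zero area. So such a chain is a pair of walls.

Since $\mathcal E(S)<\infty$, every limit of $S-te_3$ as $t\to\pm\infty$ has zero excess. The translates depend continuously on $t$, and there are at most two possible limits. So each end of $S$ converges to a pair of walls.

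Suppose both ends converge to the same pair $W$. Choose heights tending to $\pm\infty$ at which the slices of $S+W$ bound regions of area $o(1)$. Replace $S$ by $W$ between these heights, adding those regions. Minimality gives $\mathcal E(S)=0$. This proves (i), and also (ii) when the ends agree.

In the remaining case we may assume that $S$ tends to $W_\pm$ as $z\to\pm\infty$. By the convex hull property, $S\subset\Pi\times\mathbb R$. Hence $S+W_-=\partial E$ for a set $E\subset\Pi\times\mathbb R$ of locally finite perimeter. The slices $E_T$ tend to $\Pi$ along a sequence $T\to\infty$, while $E_{-T}$ tends to the empty set.

Extend $\nu$ independently of $z$; it is divergence free. Let $\mathbf n$ be the inner normal of $E$, and let $S^\circ$ be the part of $S$ in the open prism. The rest of $S$ is the trace of $E$ on $W_+$ together with the complement of its trace on $W_-$. The divergence theorem therefore gives, for almost every $T$,
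$$\mathcal E(S,[-T,T])=\int_{S^\circ\cap\{|z|<T\}}(1-\nu\cdot\mathbf n)+\int_{E_T}\nu_3-\int_{E_{-T}}\nu_3 .$$
Thus
$$\mathcal E(S)=e_\Pi+\int_{S^\circ}(1-\nu\cdot\mathbf n).$$

The same computation gives $\mathcal E(G)=e_\Pi$. Replacing $S$ by $G$ between distant heights shows that $\mathcal E(S)\le e_\Pi$. So $\mathbf n=\nu$, and the characteristic function of $E$ is a nondecreasing function of $z-u(y)$. Hence $S$ is a translate of $G$. ∎

*Proof of Theorem 2.*

*Step 1. Four moving points.* Fix an integer $k\ge1$. Choose $R$ and a smooth function $b:[\frac12,R]\to[-1,1]$ such that

- $b=9/10$ on $[\frac12,2]$, and $b=(-1)^k$ near $R$;
- $b$ has exactly $k$ zeros $r_1<\dots<r_k$, all simple;
- $\int|b''|\le1/4$.

The last condition is achieved by stretching the variable. For $\frac12\le r\le R$ consider the four distinct points
$$p_1=(r,0),\qquad p_2=(1,b(r)+r),\qquad p_3=(-r,0),\qquad p_4=(1,b(r)-r).$$
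They have three matchings,
$$O=\{13,24\},\qquad A=\{12,34\},\qquad B=\{14,23\}.$$
With $v=(r,r)$, their lengths are
$$\ell_O=4r,\quad\ell_A=|v+(-1,b)|+|v-(-1,b)|,\quad\ell_B=|v+(1,b)|+|v-(1,b)|.$$
The identity
$$(|v+c|+|v-c|)^2=2(|v|^2+|c|^2)+2\sqrt{(|v|^2+|c|^2)^2-4(v\cdot c)^2}$$
shows that $\ell_A-\ell_B$ has the sign of $b$.

On $[\frac12,2]$ we have $\ell_B'\le2\sqrt2<4=\ell_O'$. The difference $\ell_B-\ell_O$ is positive at $r=1/2$ and negative at $r=9/10$. So it has a single zero $r_0\in(\frac12,\frac9{10})$.

For $r<9/10$ the points $p_3,p_1,p_4,p_2$ are consecutive vertices of a convex quadrilateral, with sides $O$ and $B$. On all of $[\frac12,2]$ the two segments of $B$ are separated by the line $y_1=y_2$. For $r\ge2$ the segments of $O$ cross. Then $A$ and $B$ are the sides of a convex quadrilateral, and $\ell_O>\max(\ell_A,\ell_B)$.

Thus the shortest matching is $O$ before $r_0$, is $B$ on $(r_0,r_1)$, is $A$ on $(r_1,r_2)$, and so on alternately. Its segments are always disjoint. The points form a tie at each of $r_0,r_1,\dots,r_k$.

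*Step 2. The curve.* For large $L$ take the four strands
$$\gamma_i(r)=(p_i(r),Lr),\qquad\tfrac12\le r\le R.$$
At the bottom, join them in pairs according to $O$. At the top, join them according to the shortest matching there, which is $A$ for odd $k$ and $B$ for even $k$.

Near either end the paired strands are straight and coplanar. Indeed, at the bottom their lines meet at $r=0$. At the top, where $b=\pm1$, they meet at $r=1$ or $r=-1$.

So each pair can be joined smoothly by a convex planar cap. We choose the caps to depend smoothly on $1/L$, up to vertical translation, including at $1/L=0$. The result is a smooth Jordan curve $\Gamma_L$, since two different matchings form a single cycle.

At the bottom, paired strands converge towards the cap at the angle $2/L+O(L^{-3})$. Each bottom cap therefore turns through $\pi-2/L+O(L^{-3})$. At the top they diverge towards the cap at the angle $\sqrt2/L+O(L^{-3})$. Each top cap turns through $\pi+\sqrt2/L+O(L^{-3})$.

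The strands $\gamma_1,\gamma_3$ are straight. Each of $\gamma_2,\gamma_4$ has total curvature at most $L^{-1}\int|b''|$. Hence
$$K(\Gamma_L)\le4\pi-\frac{4-2\sqrt2-\frac12}{L}+O(L^{-3})<4\pi\tag{6}$$
for large $L$.

*Step 3. Selecting a matching at each height.* Let $g\le k$ with $g\equiv k\pmod2$. Choose indices
$$1\le j_1<\dots<j_g\le k,\qquad j_i\equiv i\pmod 2.\tag{7}$$
Call $r_0,r_{j_1},\dots,r_{j_g}$ the *switches*. Select $O$ before $r_0$ and $B$ just after it, and interchange $A$ and $B$ at each later switch. By (7), the selected matching is the shortest one on both sides of every switch and near both ends.

Apart from the switches, the values of $r$ at which the selected matching is not the unique shortest one form a compact subset of $(2,R)$. It stays away from the switches. Near this set the selected segments are opposite sides of a convex quadrilateral.

We can therefore choose a smooth weight $w(y,r)\ge1$ such that

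- $w=1$ near the selected segments, outside a fixed disk $D$ containing all the $p_i$, and for all $r$ near the switches or the ends;
- for each $r$ other than a switch, the selected matching is the only $w$-shortest chain with boundary $\sum p_i$.

To do so, make $w$ large on thin collars surrounding each selected segment, for $r$ in the compact set above, and cut off in $r$. A chain joining the points by another pairing must cross these collars. A chain joining them by the selected pairing is at least as long as the segments. This way of producing local minimizers is in the spirit of [KS].

Extend $w$ by $1$ for other values of $r$. Let $M_L$ be any chain mod 2 with boundary $\Gamma_L$ that minimizes area in the metric $w(y,z/L)\,|dx|^2$. By the convex hull property it lies in $D\times\mathbb R$, between the lowest and highest points of $\Gamma_L$.

Define the excess of a chain bounded by $\Gamma_L$ as before, replacing $\ell$ by the length $\ell_L(z)$ of the selected matching at height $z$. At the heights of the caps we use their horizontal chords. These remain the shortest matching for large $L$. Indeed, moving a point a distance $t$ along its own segment shortens that matching by $t$, and any other matching by at most $t$. So the excess is again a nonnegative measure.

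*Step 4. An upper bound for the excess.* Let $e_0,\dots,e_g$ be the numbers $e_\Pi$ of the switches. We claim that
$$\limsup_{L\to\infty}\mathcal E(M_L)\le e_0+\dots+e_g.\tag{8}$$

Between the switches, use the ruled strips swept out by the selected segments, and fill the caps with planar regions. Here $w=1$, and the tangent planes are within $O(1/L)$ of vertical. The excess per unit height is $O(L^{-2})$, so the total is $O(1/L)$.

At each switch insert the piece $G\cap\{|z|\le T\}$ of the corresponding graph. Move it by a height-preserving diffeomorphism, $C^1$-close to a translation, that takes the vertical lines to the strands. Join it to the strips by horizontal regions. Letting first $L\to\infty$ and then $T\to\infty$, the area of these regions tends to zero. This proves (8).

*Step 5. Limits of $M_L$.* Consider translates $M_L-z_Le_3$, where $z_L$ is a height of $\Gamma_L$ and $z_L/L\to r$. By (8) they have locally bounded area. A subsequence converges to a minimizer of finite excess for the weight $w(\cdot,r)$.

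If $r$ is not a switch and the caps recede to infinity, Lemma 3(i) shows that the limit is the pair of selected walls. If the caps remain at bounded distance, the same replacement argument, now at the single end, gives zero excess. The limit is then the union of the two planar regions bounded by the limiting curves. If $r$ is a switch, the limit is described by Lemma 3(ii).

Fix a switch. On its two sides the translates are close to different pairs of walls, and they depend continuously on the height. So there are heights $z_L^i$, with $z_L^i/L$ tending to the switch, for which the limit is not a pair of walls. By Lemma 3(ii), this limit is a Jenkins–Serrin graph of excess $e_i$.

These $g+1$ limits use up all the excess allowed by (8). Hence every limit taken at a diverging distance from all the $z_L^i$ has zero excess, and is a pair of walls or of capped walls. The walls do not change between consecutive heights $z_L^i$, so they are the selected ones.

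All these limits are smooth, embedded and of multiplicity one, and $w=1$ near them. By monotonicity the supports converge, and Allard's theorems give smooth convergence up to the boundary. Consequently, for large $L$:

- $M_L$ is a smooth embedded surface, and $w=1$ near it;
- near each $z_L^i$ it is a small perturbation of $G\cap\{|z|\le T\}$, for a fixed large $T$;
- elsewhere it consists of two strips close to the selected ruled strips, closed off at the caps.

Since $w=1$ near $M_L$, it is a stable minimal surface in the Euclidean metric.

*Step 6. Topology.* Start with the two disks at the bottom. At each switch, the disk $G\cap\{|z|\le T\}$ is attached along two arcs, which lowers $\chi$ by one. Attaching strips or top caps does not change $\chi$. The first switch makes the surface connected. Therefore
$$\chi(M_L)=2-(g+1)=1-g.$$

An orientation of $M_L$ would orient $\Gamma_L$ so that the two strands bounding any one strip run in opposite vertical directions. Since $g\ge1$, all three matchings occur. So the strands $1,2,3$ would be pairwise opposite, which is impossible. Thus $M_L$ has nonorientable genus $g$.

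For (a), take $k=g+2N$ and the index sets $\{1,\dots,g-1,\,g+2i\}$ for $1\le i\le N$. The curve $\Gamma_L$ does not depend on the index set. For one sufficiently large $L$ we obtain $N$ surfaces. They are distinct, because any two follow different matchings at some height.

For (b), take $k=g$. The selected matching is then always the shortest one, and we may take $w\equiv1$.

Finally, fix $L$ and approximate $\Gamma_L$ smoothly by real-analytic curves. Inequality (6) persists. For each of the finitely many weights, minimizers for the approximating curves subconverge to minimizers for $\Gamma_L$. Steps 5 and 6 apply to every minimizer for $\Gamma_L$, so the convergence is smooth. The conclusions therefore hold for all sufficiently close analytic curves. ∎

**Corollary 2.** *The Conjecture is false in $\mathbb R^n$ for every $n\ge3$. Every compact connected nonorientable surface with one boundary component occurs as a stable embedded minimal surface in $\mathbb R^3$ whose boundary has total curvature less than $4\pi$. The number of minimal Möbius strips spanning such a curve has no universal bound.*

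**Corollary 3.** *Let $g_n(\varepsilon)$ be the supremum of $1-\chi(M)$ over all minimal surfaces in $\mathbb R^n$ spanning smooth Jordan curves with $K(\Gamma)\le4\pi-\varepsilon$. Then $g_n(\varepsilon)$ is finite for every $0<\varepsilon\le2\pi$, and $g_n(\varepsilon)\to\infty$ as $\varepsilon\to0$.*

*Remark* 2. The rate of growth of $g_n(\varepsilon)$ remains open.
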